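\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Poisson Kernel and Curvature on Matrix Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Muhly and Solel \cite{MS09} showed how much is gained by treating the Poisson kernel of a Hardy algebra as a function on a space of representations. Their paper ends with formulas that express curvature through the Poisson kernel. These are trace formulas, and no integral over representations appears in them. For commuting row contractions a good deal more is true. Arveson \cite{wA00} proved that curvature is both a limit of normalized traces and an integral over the boundary of the ball. Greene, Richter and Sundberg \cite{GRS} proved that the characteristic function of a pure tuple of finite rank has partially isometric boundary values, so that the curvature of such a tuple is an integer. The curvature of noncommuting tuples studied by Popescu \cite{gP01}, Kribs \cite{dK01}, and Muhly and Solel \cite{MS03} loses this property: it takes a continuum of values on pure tuples. For tuples subject to other relations, Sarkar, Trivedi and Veerabathiran \cite{STV} define curvature by the natural limit, subject to the proviso that the limit exist.

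We prove that the theorems of Arveson and of Greene, Richter and Sundberg hold on every irreducible homogeneous variety of $n\times n$ matrices. Let $A$ be an infinite dimensional quotient of the free algebra by a homogeneous prime ideal. Suppose that $A$ satisfies a polynomial identity, and let $n$ be the largest dimension of an irreducible representation of $A$. If $T$ is a row contraction of finite rank that satisfies the relations of $A$, and if $\Phi(Y)=\sum T_iYT_i^*$, then the limit
\[
\kappa(T)=\lim_{N\to\infty}\frac{\tr(I-\Phi^{N+1}(I))}{\dim A_0+\cdots+\dim A_N}
\]
exists. It equals the integral of $\frac1n\tr(I-\theta(X)\theta(X)^*)$ over the $n$-dimensional boundary points $X$, where $\theta$ is the characteristic function of $T$ and the measure is the Monge--Amp\`ere measure of a joint spectral radius. If $T$ is pure, then $\theta(X)$ is a partial isometry almost everywhere, and $n\kappa(T)$ is the dimension of the space of intertwiners from $T$ to a generic interior point. If, in addition, $A$ has no zero divisors, then $\kappa(T)$ \emph{is an integer}. This applies, for example, to every pure row contraction of finite rank that satisfies the identities of $n\times n$ matrices. The case $n=1$ of that example is the commutative theory.

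The commutative proofs use the transitivity of the unitary group on the sphere and explicit commutation relations for the shift. Neither is available here, and the novelty lies in their replacements. Central polynomials force the shift to split, asymptotically, at each irreducible boundary point. A second moment calculation, matched against the degree of the moduli space of representations, shows that boundary point evaluations give an approximate resolution of the identity. It requires no estimates near reducible or singular points.

The next section fixes notation and constructs the boundary measure. In Section 3 we evaluate the Poisson kernel and the characteristic function at matrix points. Section 4 contains the boundary value theorem, Theorem \ref{Inner}. As a by-product we identify two $C^*$-envelopes that Griesenauer, Muhly and Solel asked about in \cite{GMS}. In Section 5 we prove the resolution of the identity. The underlying idea is that of Berezin quantization, which Andersson \cite{aA19} has related to Arveson's curvature on commutative projective varieties. The vectors we use are the matrix product states of \cite{FNW}; their K\"ahler geometry is studied in \cite{HMOV}, and their connection with polynomial identities in \cite{NV}. Finally, in Section 6, we prove the two main results, Theorems \ref{Main1} and \ref{Main2}, and show by example that neither primeness nor the polynomial identity can be dropped.

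\section{Preliminaries}

In the language of \cite{MS09}, our coefficient algebra is $\C$ and our correspondence is $\C^d$, $d<\infty$. Hilbert spaces are separable. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $B^t$ and $\bar B$ for the transpose and entrywise conjugate of a matrix, and $dt$ for normalized Lebesgue measure on the circle $\mathbb{T}$.

Let $\cP=\bigoplus\cP_m$ be the free algebra $\C\langle z_1,\ldots,z_d\rangle$. The Fock space $\cF$ is its completion in the inner product that makes the words $z^\alpha$ orthonormal. We write $P_m$ for the projection onto $\cP_m$ and $L_i$ for left multiplication by $z_i$.

Let $T=(T_1,\ldots,T_d)$ be a row contraction on $H$. Put $\Phi(Y)=\sum T_iYT_i^*$ and $\Delta=(I-\Phi(I))^{1/2}$, and let $\cD$ be the closed range of $\Delta$. The \emph{rank} of $T$ is $r=\dim\cD$, and $T$ is \emph{pure} if $\Phi^m(I)\to0$ strongly. The \emph{Poisson kernel} is the contraction
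\[
K:H\to\cF\otimes\cD,\qquad Kh=\sum_\alpha z^\alpha\otimes\Delta(T^\alpha)^*h.
\]
It is an isometry when $T$ is pure, and it satisfies
\begin{equation}\label{K}
K^*(f\otimes\xi)=f(T)\Delta\xi\quad(f\in\cP),\qquad K^*(P_m\otimes I)K=\Phi^m(I)-\Phi^{m+1}(I).
\end{equation}
All we need to know about the \emph{characteristic operator} $\Theta:\cF\otimes\cD'\to\cF\otimes\cD$ is that, for certain operators $\theta_\alpha:\cD'\to\cD$,
\begin{equation}\label{Theta}
\Theta(z^\beta\otimes e)=\sum_\alpha z^\beta z^\alpha\otimes\theta_\alpha e,\qquad KK^*+\Theta\Theta^*=I.
\end{equation}
See \cite[Theorem 3.2]{gP06} and \cite[Section 4]{MS09}.

We call $X\in M_n^d$ \emph{irreducible} if it is nonzero and generates $M_n=M_n(\C)$ as a unital algebra. We regard $X$ as a column, as one does with the points of a dual correspondence. Thus $X^*X=\sum X_i^*X_i$, $\|X\|=\|X^*X\|^{1/2}$, and $X$ is an \emph{isometry} if $X^*X=I$.

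\begin{definition}
A \emph{matrix variety} is an irreducible Zariski closed set $V\subseteq M_n^d$ that is invariant under scalar multiplication and simultaneous similarity and contains an irreducible tuple. We write $J$ for the homogeneous ideal of all $f\in\cP$ that vanish on $V$, and $A=\cP/J$. We write $\mathbb{D}(V)=\{X\in V:\|X\|<1\}$, and $\Sigma(V)$ for the set of irreducible isometries in $V$. A row contraction $T$ \emph{lies on} $V$ if $f(T)=0$ for all $f\in J$.
\end{definition}

The algebras $A$ that arise are exactly those described in the introduction \cite{RV}. When $V=M_n^d$ and $d\geq2$, $A$ is the algebra of generic matrices, which is a domain by a theorem of Amitsur \cite{lR80}. We fix $V$ from now on. Let $P_m^V$ be the projection of $\cF$ onto $\cP_m\ominus J_m$. These spaces form the subproduct system of $J$ in the sense of \cite{SS}. Put
\[
P^V_{\leq N}=\sum_{m\leq N}P^V_m,\qquad a_N=\tr P^V_{\leq N}=\sum_{m\leq N}\dim A_m .
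\]

\begin{definition}
The \emph{curvature along} $V$ of a row contraction $T$ of finite rank is
\[
\kappa_V(T)=\lim_{N\to\infty}\frac{\tr[K^*(P^V_{\leq N}\otimes I)K]}{a_N}.
\]
\end{definition}

This is the formula of \cite[Section 6]{MS09}, with the Fock space of $V$ in place of $\cF$. If $T$ lies on $V$, then (\ref{K}) shows that $KH\subseteq J^\perp\otimes\cD$ and that the numerator is $\tr(I-\Phi^{N+1}(I))$. So in that case $\kappa_V$ is the curvature of \cite{STV}.

We need two known lemmas. The first is a pointwise form of the Artin--Procesi theorem. It rests on Razmyslov's theorem that there is a multilinear polynomial $h(t_1,\ldots,t_{n^2};u_1,\ldots,u_l)$, alternating in the $t_j$, whose values on $M_n$ are scalars and are not all zero \cite{lR80}.

\begin{lemma}\label{Central}
If $X\in V$ is irreducible, then the ideal $\mathfrak{m}=\{a\in A:a(X)=0\}$ is generated by central elements of $A$.
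\end{lemma}

\begin{proof}
Choose $t_j,u_k\in A$ so that the central element $c=h(t;u)$ has $c(X)=I$. For $a\in\mathfrak m$, let $c_j$ be the result of replacing $t_j$ by $a$ in $h(t;u)$. It is central and lies in $\mathfrak m$. An alternating multilinear function of $n^2+1$ matrices vanishes, so $ca=\sum c_jt_j$. Hence $a=(1-c)a+\sum c_jt_j$.
\end{proof}

For $X,Y\in M_n^d$, define $\Psi_{X,Y}:M_n\to M_n$ by $\Psi_{X,Y}(B)=\sum X_i^*BY_i$. Write $\Psi_X=\Psi_{X,X}$, and let $\rho(X)$ be the spectral radius of $\Psi_X$. The function $\rho$ is continuous and similarity invariant, and $\rho(tX)=|t|^2\rho(X)$. Also $\log\rho$ is plurisubharmonic, since it is the decreasing limit of $m^{-1}\log\sum_{|\alpha|=m}\|X^\alpha\|_2^2$ as $m$ runs through the powers of $2$.

Suppose $X$ is irreducible. The Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{EH} says that $\rho(X)>0$ and that $\Psi_X$ and its adjoint have positive definite eigenvectors for this eigenvalue. If $B$ is such an eigenvector of $\Psi_X$, then
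\begin{equation}\label{Normalize}
\rho(X)^{-1/2}B^{1/2}XB^{-1/2}
\end{equation}
is an isometry. If $X$ is already an isometry, we obtain a positive definite matrix $\sigma_X$ of trace one such that $\tr(\sigma_X\Psi_X(\cdot))=\tr(\sigma_X\,\cdot)$. The second lemma is familiar from the theory of finitely correlated states \cite{FNW}.

\begin{lemma}\label{Perron}
Let $X$ and $Y$ be irreducible isometries. Then $\Psi_{X,Y}$ is a contraction in the operator norm. A number $\zeta\in\mathbb T$ is an eigenvalue if and only if $Y$ is similar to $\zeta X$. In that case $\zeta$ is algebraically simple and the similarity may be taken to be unitary.
\end{lemma}

\begin{proof}
Since $\Psi_{X,Y}(B)=X^*(I\otimes B)Y$, the map is a contraction, and it has no nontrivial Jordan blocks on $\mathbb T$. If $BY_i=\zeta X_iB$ for all $i$, then $\Psi_{X,Y}(B)=\zeta B$. Conversely, if $\Psi_{X,Y}(B)=\zeta B\neq0$, then
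\[
\sum_i(BY_i-\zeta X_iB)^*(BY_i-\zeta X_iB)=\Psi_Y(B^*B)-B^*B .
\]
Applying $\tr(\sigma_Y\,\cdot)$ shows that both sides vanish. By Schur's lemma, $B$ is invertible and unique up to a scalar. The case $X=Y$, $\zeta=1$ then shows that $B^*B$ is a scalar.
\end{proof}

In particular, $\rho(X)$ is a simple eigenvalue of $\Psi_X$ for every irreducible $X$, so $\rho$ is real analytic on the irreducible tuples.

Let $Z=\bigoplus Z_m$ be the ring of similarity invariant polynomial functions on $V$. It is a finitely generated graded domain, and it separates the similarity classes of irreducible tuples \cite{mA69,cP76}. Put
\[
\cY=\operatorname{Proj}Z,\qquad D=\dim\cY,\qquad p=\gcd\{m:Z_m\neq0\}.
\]
An irreducible $X\in V$ determines a point $[X]\in\cY$, and two irreducible tuples determine the same point exactly when one is similar to a multiple of the other. By generic smoothness there is a nonempty smooth Zariski open set $\cY_0\subseteq\cY$ near each point of which $X\mapsto[X]$ has a holomorphic section $\gamma$ with irreducible values. We shrink $\cY_0$ so that no member of a fixed finite set of homogeneous generators of $Z$ vanishes on it. Then
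\begin{equation}\label{Period}
\text{for }[X]\in\cY_0,\ \zeta X\text{ is similar to }X\text{ if and only if }\zeta^p=1 .
\end{equation}
Each $y\in\cY_0$ has a representative $X_y\in\Sigma(V)$, which by Lemma \ref{Perron} is unique up to unitary equivalence and a factor from $\mathbb T$. Applying (\ref{Normalize}) to $\gamma(y)$ gives a locally continuous choice.

\begin{definition}
On $\cY_0$ we define $\omega=\frac{i}{2\pi}\partial\bar\partial\log(\rho\circ\gamma)$, $\nu=\omega^D/D!$ and $\mu=\nu/\nu(\cY_0)$. When $D=0$, $\nu$ is the unit mass on the single point of $\cY$.
\end{definition}

A change of section alters $\log(\rho\circ\gamma)$ by a pluriharmonic function, so $\omega$ is a well defined, smooth, semipositive form. We shall see in Lemma \ref{Volume} that $0<\nu(\cY_0)<\infty$.

\begin{remark}
If $n=1$ and $V=\C^d$, then $T$ lies on $V$ exactly when its entries commute, and $\kappa_V$ is then Arveson's curvature. Here $\Sigma(V)$ is the unit sphere, $\rho(X)=\|X\|^2$, $\cY$ is projective space and $\omega$ is the Fubini--Study form. The distribution of $tX_y$ under $dt\,d\mu(y)$ is normalized surface measure.
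\end{remark}

\section{The Poisson Kernel at Matrix Points}

In this section $T$ is any row contraction of finite rank $r$; it need not lie on $V$. For $X\in M_n^d$ put
\[
W_X=\sum_i\bar X_i\otimes T_i,\qquad \theta(X)=\sum_\alpha(X^\alpha)^t\otimes\theta_\alpha ,
\]
and let $C_0:\C^n\otimes\cD\to\C^n\otimes H$ be the restriction of $I\otimes\Delta$. Since $W_X$ is the product of a row and a column, $\|W_X\|\leq\|X\|$. For the same reason the part of $\theta(X)$ of degree $m$ has norm at most $\|X\|^m$. So $\theta$ is holomorphic for $\|X\|<1$. We call it the \emph{characteristic function} of $T$.

\begin{proposition}\label{Berezin}
If $\|X\|<1$, then
\[
I-\theta(X)\theta(X)^*=C_0^*(I-W_X^*)^{-1}\big((I-\bar X^*\bar X)\otimes I\big)(I-W_X)^{-1}C_0 .
\]
\end{proposition}

\begin{proof}
Let $D_X=(I-\bar X^*\bar X)^{1/2}$ and define $c_X:\C^n\to\C^n\otimes\cF$ by $c_Xv=\sum D_X\bar X^\alpha v\otimes z^\alpha$. The series for $\|c_Xv\|^2$ telescopes, so $c_X$ is an isometry. By (\ref{K}) and (\ref{Theta}),
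\begin{align*}
(I\otimes K^*)(c_X\otimes I)&=(D_X\otimes I)(I-W_X)^{-1}C_0,\\
(I\otimes\Theta^*)(c_X\otimes I)&=(c_X\otimes I)\theta(X)^* .
\end{align*}
Now compress the equation $KK^*+\Theta\Theta^*=I$ by $c_X\otimes I$.
\end{proof}

If $X$ is an isometry, then $t\mapsto\theta(tX)$ is a contractive analytic function on the disc whose values map into a finite dimensional space. It therefore has radial limits in norm almost everywhere, which we again denote by $\theta(tX)$.

\begin{definition}
The \emph{curvature density} of $T$ at an isometry $X$ is the decreasing limit
\[
k_T(X)=\frac1n\lim_{m\to\infty}\|W_X^mC_0\|_2^2 .
\]
\end{definition}

Evidently $0\leq k_T\leq r$, and $k_T(X_y)$ is a well defined, upper semicontinuous function of $y\in\cY_0$.

\begin{proposition}\label{Density}
Let $X\in\Sigma(V)$.
\begin{enumerate}
\item $k_T(X)=\frac1n\int_{\mathbb T}\tr(I-\theta(tX)\theta(tX)^*)\,dt$.
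\item For $B\geq0$ in $M_n$, put $b_m(B)=\tr[C_0^*W_X^{*m}(\bar B\otimes I)W_X^mC_0]$. If $[X]\in\cY_0$, then
\[
\lim_{m\to\infty}\frac1p\sum_{j=0}^{p-1}b_{m+j}(B)=\tr(\sigma_XB)\,n\,k_T(X).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<s<1$, Proposition \ref{Berezin} gives
\[
\int_{\mathbb T}\tr(I-\theta(stX)\theta(stX)^*)\,dt=(1-s^2)\sum_ms^{2m}\|W_X^mC_0\|_2^2,
\]
and (1) follows on letting $s\to1$.

The operator matrix $[T_i^*T_j]$ is at most $I$, so $W_X^*(\bar B\otimes I)W_X\leq\overline{\Psi_X(B)}\otimes I$. Hence $b_{m+1}(B)\leq b_m(\Psi_X(B))$, and for each $l$,
\[
\frac1p\sum_{j=0}^{p-1}b_{m+l+j}(B)\leq\Big\|\frac1p\sum_{j=0}^{p-1}\Psi_X^{l+j}(B)\Big\|\,b_m(I).
\]
By Lemma \ref{Perron} and (\ref{Period}), the eigenvalues of $\Psi_X$ on $\mathbb T$ are the $p$-th roots of unity, and they are simple. So the average inside the norm tends to $\tr(\sigma_XB)I$ as $l\to\infty$. Since $b_m(I)\to nk_T(X)$, the upper limit of the averages in (2) is at most the asserted value. The same bound for $\|B\|I-B$ gives the reverse inequality for the lower limit.
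\end{proof}

Write $\Hom(T,X)$ for the space of bounded operators $S:H\to\C^n$ such that $ST_i=X_iS$ for all $i$. The leading term argument in the last part of the next proposition is of the kind used for germs of noncommutative functions in \cite{KVV}.

\begin{proposition}\label{Rank}
Let $T$ be pure, and let $\ell$ be the maximum of $\rank\theta(X)$ on $\mathbb D(V)$.
\begin{enumerate}
\item If $\|X\|<1$, then $\dim\Hom(T,X)=nr-\rank\theta(X)$.
\item For $\nu$-almost every $y$, $\max_{|t|<1}\rank\theta(tX_y)=\ell$.
\item If $A$ is a domain, then $n$ divides $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
The intertwiners from $L\otimes I_{\cD}$ to $X$ are the maps $z^\alpha\otimes\xi\mapsto X^\alpha\Xi\xi$ with $\Xi:\cD\to\C^n$. All of these are bounded, because $\sum\|X^\alpha\|_2^2<\infty$. The coisometry $K^*$ intertwines $L\otimes I$ with $T$, and its kernel is the range of $\Theta$. So $\Hom(T,X)$ is isomorphic to the kernel of $\Xi\mapsto\sum X^\alpha\Xi\theta_\alpha$. With respect to orthonormal bases, this map is the transpose of $\theta(X)$, which proves (1). Note that this transpose is a block matrix $[f_{jk}(X)]$ with $r$ block columns, where each $f_{jk}$ belongs to $\cF$.

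Consider the set of $X\in V$ such that $\rank\theta(tX)<\ell$ for all small $t$. It is the common zero set of the homogeneous Taylor terms of the $\ell\times\ell$ minors of $\theta$, so it is a proper Zariski closed subset of $V$. It is invariant under scaling and similarity. The irreducible tuples outside it have a dense constructible image in $\cY$, and the complement of that image is $\nu$-null. This proves (2).

For (3), let $\mathbb K$ be the function field of $V$ and view $A$ as a subring of $M_n(\mathbb K)$. Its nonzero central elements are nonzero scalar matrices. For $m\in\mathbb Z$, let $R_m$ be the space of fractions $c^{-1}a$, where $c\neq0$ is central and homogeneous and $a\in A_{m+\deg c}$. Posner's theorem says that the ring of central fractions of a domain with a polynomial identity is a division ring \cite{lR80}. So for each homogeneous $a\neq0$ there is a $b$ such that $ba$ is central and nonzero, and we may take $b$ homogeneous. Thus every nonzero element of $R_m$ has an inverse in $R_{-m}$. It follows that the formal series $\sum_{m\geq m_0}x_mt^m$, $x_m\in R_m$, form a division subring $R$ of $M_n(\mathbb K((t)))$.

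Each $f\in\cF$ determines the element $\hat f=\sum(P_mf)|_V\,t^m$ of $R$. The minors of $[\hat f_{jk}]$ are the Taylor series on $V$ of the minors of $[f_{jk}(X)]$, so $[\hat f_{jk}]$ has rank $\ell$ over $\mathbb K((t))$. Row reduction over $R$ brings it to an echelon form whose pivots are $n\times n$ identity matrices. Hence $n$ divides $\ell$.
\end{proof}

\section{Boundary Values of Characteristic Functions}

The boundary values of $\theta$ at matrix points are usually not partial isometries, even when $T$ is pure. For instance, if $T$ is the compression of $L$ to the orthogonal complement of $\cF z_1$, then $\theta(X)=X_1^t$. The following lemma explains why matters are different when $T$ lies on $V$.

Fix $X\in\Sigma(V)$. Let $\cG_m=\C^n\otimes\cP_m$, viewed as a space of columns of polynomials, and let $w=\sum\bar X_iz_i$. Since $X$ is an isometry, $g\mapsto wg$ is an isometry from $\cG_m$ into $\cG_{m+1}$. Define a linear map $\pi$ from $\C^n\otimes\cP$ to row vectors by $\pi(v\otimes f)=v^tf(X)$.

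\begin{lemma}\label{Key}
If $g\in\cG_m$ and $\pi(g)=0$, then $\operatorname{dist}(w^kg,\C^n\otimes J_{m+k})\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\cG$ be the Hilbert space inductive limit of the $\cG_m$ under $g\mapsto wg$, and write $[g]$ for the image of $g$. Right multiplication by a homogeneous polynomial $f$ multiplies norms by $\|f\|$ and commutes with $w$. So $\cG$ is a right $\cP$-module on which each polynomial acts boundedly. Let $\cN$ be the closure of the increasing union of the spaces $[\C^n\otimes J_m]$. It is a submodule, and $\cG/\cN$ is an $A$-module. The distances in the statement decrease to $\operatorname{dist}([g],\cN)$, so we must show that $[g]\in\cN$.

We first compute the action of the center of $A$ on $\cG/\cN$. Let $c=\sum c_\alpha z^\alpha\in\cP_q$ be central modulo $J$, so that $c(X)=\lambda I$ for a scalar $\lambda$. For $g',g''\in\cG_l$,
\[
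\langle cg',w^qg''\rangle=\sum_{|\alpha|=q}c_\alpha\langle g',\bar X^\alpha g''\rangle=\langle c(X)^tg',g''\rangle=\lambda\langle g',g''\rangle .
\]
That is, $\langle[cg'],[g'']\rangle=\lambda\langle[g'],[g'']\rangle$. Take $g'=w^kg_0$, where $g_0$ is any homogeneous column. Each vector in the dense union of the $[\cG_l]$ has a representative $g''$ of the same degree as $g'$ once $k$ is large. Hence the bounded sequence $[cw^kg_0]$ converges weakly to $\lambda[g_0]$. On the other hand,
\[
[g_0]c-[cw^kg_0]=[w^kg_0c-cw^kg_0]\in\cN ,
\]
because $c$ is central modulo $J$. As $\cN$ is weakly closed, $[g_0]c-\lambda[g_0]\in\cN$. The center of $A$ is graded, so every central element acts on $\cG/\cN$ as its value at $X$. By Lemma \ref{Central}, $\cG/\cN$ is a module over $A/\mathfrak m=M_n$.

We may therefore define $\tau:\C^n\otimes M_n\to\cG/\cN$ by $\tau(v\otimes f(X))=[v\otimes f]+\cN$. Let $\Gamma(v\otimes B)=\sum\bar X_iv\otimes X_iB$. The relation $[wg_0]=[g_0]$ gives $\tau\Gamma=\tau$. Now $\Gamma$ is a direct sum of $n$ copies of $\sum\bar X_i\otimes X_i$, a matrix for the adjoint of $\Psi_X$. So by Lemma \ref{Perron} the range of $I-\Gamma$ has codimension $n$. The map $v\otimes B\mapsto v^tB$ has rank $n$, and it vanishes on that range because $X^*X=I$. Its kernel therefore equals that range, and so lies in the kernel of $\tau$. Thus $\pi(g)=0$ implies $[g]\in\cN$.
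\end{proof}

We can now prove the principal result of this section. For $V=\C^d$ it is due to Greene, Richter and Sundberg \cite{GRS}, whose proof is different.

\begin{theorem}\label{Inner}
Let $T$ be a pure row contraction of finite rank that lies on $V$, and let $X\in\Sigma(V)$. Then for almost every $t\in\mathbb T$, $\theta(tX)$ is a partial isometry of rank $\max_{|s|<1}\rank\theta(sX)$. Consequently
\[
n\,k_T(X)=\min_{|s|<1}\dim\Hom(T,sX).
\]
\end{theorem}

\begin{proof}
We apply one variable model theory to the contraction $W=W_X$. Put
\[
\cE_0=\C^n\otimes\cD,\qquad \cE_1=\Big\{(v_i)\in(\C^n)^d:\sum\bar X_i^*v_i=0\Big\}\otimes H,
\]
and define $C_1:\cE_1\to\C^n\otimes H$ by $C_1((v_i)\otimes h)=\sum v_i\otimes T_ih$. Since $\bar X$ is an isometry, $WW^*+C_1C_1^*=I\otimes\Phi(I)$. So the row $C=[C_0\ \,C_1]$, defined on $\cE=\cE_0\oplus\cE_1$, satisfies $I-WW^*=CC^*$.

If $\sum\bar X_i^*v_i=0$, then $g=\sum v_i\otimes z_i$ has $\pi(g)=0$. Evaluation at $T$ maps each $\cG_l$ contractively into $B(H,\C^n\otimes H)$ and vanishes on $\C^n\otimes J_l$. Also $(w^kg)(T)=W^kg(T)$. So Lemma \ref{Key} gives
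\begin{equation}\label{Decay}
\|W^kC_1\|\to0 .
\end{equation}

Next, $W^mW^{*m}\leq I\otimes\Phi^m(I)\to0$ strongly. Hence the Poisson kernel $K_W:\C^n\otimes H\to H^2(\cE)$ of $W$, given by $K_W^*(t^m\xi)=W^mC\xi$, is an isometry. The orthogonal complement of its range is invariant under the shift. By the Beurling--Lax--Halmos theorem, $K_WK_W^*+M_\vartheta M_\vartheta^*=I$, where $M_\vartheta$ is multiplication by a bounded analytic function $\vartheta=\sum\vartheta_jt^j$ with isometric boundary values. Thus $I-\vartheta(t)\vartheta(t)^*$ is a projection for almost every $t\in\mathbb T$. For $\xi\in\cE$,
\[
\|W^mC\xi\|^2=\|\xi\|^2-\sum_{j\leq m}\|\vartheta_j^*\xi\|^2\longrightarrow\int_{\mathbb T}\langle(I-\vartheta(t)\vartheta(t)^*)\xi,\xi\rangle\,dt .
\]
By (\ref{Decay}) and separability, the projection $I-\vartheta(t)\vartheta(t)^*$ annihilates $\cE_1$ for almost every $t$. Its compression to $\cE_0$ is then again a projection.

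Evaluating $K_WK_W^*+M_\vartheta M_\vartheta^*=I$ on Szeg\H{o} kernels gives, for $|s|<1$,
\[
I-\vartheta(s)\vartheta(s)^*=(1-|s|^2)\,C^*(I-sW^*)^{-1}(I-\bar sW)^{-1}C .
\]
By Proposition \ref{Berezin}, the compression of the right side to $\cE_0$ is $I-\theta(sX)\theta(sX)^*$. Since $\cE_0$ is finite dimensional, we may pass to radial limits in the compressed equation. We conclude that $\theta(tX)\theta(tX)^*$ is a projection almost everywhere.

The minors of $\theta(sX)$ are countably many bounded analytic functions of $s$. Each vanishes identically or has nonzero boundary values almost everywhere. This gives the assertion about the rank. The formula for $k_T(X)$ now follows from Propositions \ref{Density}(1) and \ref{Rank}(1).
\end{proof}

Lemma \ref{Key} has another consequence, which will not be needed later. For $d\geq2$, let $\mathbb G(d,n)$ be the closure of the algebra of generic matrices in the supremum norm over the row contractions in $M_n^d$. Let $\mathbb S(d,n)$ be the closure of the algebra obtained by adjoining the traces of its elements. In \cite{GMS} it is asked what the boundary representations and the $C^*$-envelopes of these algebras are. We do not list all the boundary representations, but we find enough to determine the envelopes.

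\begin{corollary}\label{Boundary}
Let $X\in V$ be irreducible with $\sum X_iX_i^*=I$. Let $T$ be a row contraction, of any rank, that lies on $V$. If $\iota:\C^n\to H$ is an isometry and $\iota^*T_i\iota=X_i$ for all $i$, then $\iota\C^n$ reduces $T$.

Consequently, evaluation at an irreducible row coisometry in $M_n^d$ is a boundary representation for $\mathbb G(d,n)$ and for $\mathbb S(d,n)$. The $C^*$-envelope of each algebra is the $C^*$-algebra generated by its restriction to $\{X\in M_n^d:\sum X_iX_i^*=I\}$.
\end{corollary}

\begin{proof}
We have $\sum\|T_i^*\iota v\|^2\leq\|v\|^2=\sum\|\iota^*T_i^*\iota v\|^2$. So $T_i^*\iota=\iota X_i^*$ and $\Phi(I)\iota=\iota$, whence $\sum X_i\iota^*T_i^*=\iota^*$. The last equation says that the functional $\Omega(v\otimes h)=v^t\iota^*h$ is fixed by $W'=\sum X_i^t\otimes T_i^*$.

Apply Lemma \ref{Key} at the isometry $(X_i^*)$ of the matrix variety $\{(Y_i^*):Y\in V\}$. The tuple $(T_i^*)$ satisfies the relations of this variety, and evaluation at it is contractive on each $\cG_l$. So $W'^k\sum v_i\otimes T_i^*h\to0$ whenever $\sum v_i^tX_i^*=0$. Applying $\Omega$, we get $\sum v_i^t\iota^*T_i^*h=0$ for all such $(v_i)$. Hence there is a $u\in\C^n$ with $\iota^*T_i^*h=X_i^*u$ for all $i$, and $u=\sum X_i\iota^*T_i^*h=\iota^*h$. Thus $T_i\iota=\iota X_i$.

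Now let $V=M_n^d$. Let $\iota^*\phi(\cdot)\iota$ be the Stinespring form of a completely positive extension of evaluation at $X$ from either algebra to the $C^*$-algebra it generates. By the first part, $\iota\C^n$ reduces $\phi(A)$. Take $c=h(t;u)$ with $c(X)=I$, as in Lemma \ref{Central}. Since $h$ is alternating, for $a\in A$ we have
\[
n\tr(a)\,c=\sum_jh(t_1,\ldots,at_j,\ldots,t_{n^2};u)\in A .
\]
As $\phi(c)\iota=\phi(c)^*\iota=\iota$, the space $\iota\C^n$ also reduces $\phi(\tr a)$ in the case of $\mathbb S(d,n)$. So the extension is unique in both cases.

The row coisometries form the Shilov boundary of the matrix ball, so restriction to them is completely isometric. They form a connected real analytic manifold in which the reducible ones are a proper analytic subset, so the irreducible ones are dense. The direct sum of our boundary representations is therefore completely isometric, and its range is the $C^*$-envelope \cite{wA69}.
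\end{proof}

\section{Point Evaluations and a Resolution of the Identity}

For $V=\C^d$, Schur's lemma shows that $P_m^V$ is a multiple of the integral over the sphere of the rank one projections given by point evaluation. Our objective is an asymptotic substitute for this fact. We begin by bounding the number of dimensions that have to be accounted for. Put
\[
v_N=\frac{n^2N^{D+1}}{p(D+1)} .
\]

\begin{lemma}\label{Volume}
We have $0<\nu(\cY_0)<\infty$ and $\limsup_Na_N/v_N\leq\nu(\cY_0)$.
\end{lemma}

\begin{proof}
Choose $q$ so that $Z_q$ generates $\bigoplus_kZ_{qk}$. A basis $f_0,\ldots,f_l$ of $Z_q$ embeds $\cY$ in $\mathbb P^l$. If $\delta$ is the degree of the image, then $\dim Z_{qk}\sim\delta k^D/D!$. We claim that
\begin{equation}\label{Degree}
\nu(\cY_0)=\frac{\delta}{q^DD!}.
\end{equation}
This is clear when $D=0$, so suppose $D>0$.

The functions $\rho^q$ and $\sum|f_j|^2$ are continuous on $V$, constant on closures of similarity orbits, and homogeneous of degree $2q$. If either vanishes at $X$, then $X$ is jointly nilpotent, and $0$ lies in the closure of its orbit. So neither vanishes on the compact set of those $X\in V$ that have Hilbert--Schmidt norm one and minimize that norm in their orbits. Every orbit closure contains a nonnegative multiple of a point of this set. Hence $u=q\log\rho-\log\sum|f_j|^2$ defines a bounded function on $\cY_0$.

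Let $\tilde\cY\to\cY$ be a resolution of singularities that is an isomorphism over $\cY_0$, and let $\omega_0$ be the pullback of the Fubini--Study form, so that $\int\omega_0^D=\delta$. On $\cY_0$ we have $\omega_0+\frac i{2\pi}\partial\bar\partial u=q\omega\geq0$. Being bounded, $u$ extends to a bounded $\omega_0$-plurisubharmonic function on $\tilde\cY$. By the theory of Bedford and Taylor \cite{BT}, the Monge--Amp\`ere measure $(\omega_0+\frac i{2\pi}\partial\bar\partial u)^D$ of such a function has total mass $\int\omega_0^D$ and gives no mass to proper analytic subsets. This proves (\ref{Degree}).

The space $Z_m$ is zero unless $p$ divides $m$, and it is nonzero for all large multiples of $p$. Multiplication by a nonzero element of $Z$ is injective. Comparing with nearby multiples of $q$, we find that $\dim Z_m\sim\nu(\cY_0)m^D$ along the multiples of $p$. Finally, choose $n^2$ words $z^{\beta_j}$, of length at most $l_0$ say, whose values span $M_n$ at some point of $V$, and hence on a dense set. The map $a\mapsto(\tr(az^{\beta_j}))_j$ from $A$ to $Z^{n^2}$ is injective. So
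\[
a_N\leq n^2\sum_{m\leq N+l_0}\dim Z_m\sim\nu(\cY_0)v_N ,
\]
as required.
\end{proof}

\begin{definition}
For $y\in\cY_0$ and $X=X_y$, let $Q_m(y)$ be the positive operator on $\cF$ defined by
\[
\langle Q_m(y)f,f\rangle=\frac1p\,\big\|\sigma_X^{-1/2}(P_mf)(X)\big\|_2^2 .
\]
\end{definition}

This operator does not depend on the choice of $X_y$, and it is continuous in $y$. Since $J$ vanishes at $X$, $Q_m(y)=P_m^VQ_m(y)P_m^V$. Let $\cY_+$ be the open subset of $\cY_0$ on which $\omega$ is positive definite; it carries $\nu$. The next lemma says that the $Q_m(y)$ are nearly projections, and that they overlap to exactly the extent measured by $\nu$.

\begin{lemma}\label{Overlap}
There are continuous functions $e_m\geq0$ on $\cY_0$, with $e_{m+p}=e_m$ and $e_0+\cdots+e_{p-1}=n^2$, such that
\begin{enumerate}
\item $\tr Q_m(x)-e_m(x)\to0$, locally uniformly in $x$;
\item for $\varphi\in C_c(\cY_+)$,
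\[
m^D\int\varphi(y)\tr(Q_m(x)Q_m(y))\,d\nu(y)-\varphi(x)e_m(x)\to0,
\]
pointwise and boundedly for $x$ in the support of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $M_n$ the Hilbert--Schmidt inner product. Let $\sharp$ be the linear operation on maps of $M_n$ that sends $B\mapsto C^*BC'$ to $B\mapsto\tr(C^*B)C'$; it merely permutes matrix entries. A check on matrix units shows that it sends $B\mapsto\tr(\sigma B)I$ to left multiplication by $\sigma$. Write $X=X_x$ and $Y=X_y$. Evaluation of $\cP_m$ at $X$, composed with the adjoint of evaluation at $Y$, is the map $B\mapsto\sum_{|\alpha|=m}\tr((Y^\alpha)^*B)X^\alpha$, which is $(\Psi_{Y,X}^m)^\sharp$. So if
\[
G_m(x,y)=\frac1p\,\sigma_X^{-1/2}(\Psi_{Y,X}^m)^\sharp\,\sigma_Y^{-1/2},
\]
where the outer factors denote left multiplications, then
\[
\tr Q_m(x)=\tr G_m(x,x),\qquad\tr(Q_m(x)Q_m(y))=\|G_m(x,y)\|_2^2 .
\]
When $x\neq y$, the spectral radius of $\Psi_{Y,X}$ is less than one, by Lemma \ref{Perron}. So $G_m(x,y)$ decays exponentially, uniformly on compact sets disjoint from the diagonal.

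Fix $x_0\in\cY_0$ and a holomorphic section $\gamma$ with $\gamma(x_0)=X_{x_0}$ on a small coordinate neighborhood $O$. Use it to choose the representatives continuously. Let $\zeta=e^{2\pi i/p}$. At $x=y=x_0$, the numbers $\zeta^j$ are simple eigenvalues of $\Psi_{Y,X}$, and the rest of the spectrum lies in the open disc. For $x,y\in O$ there is therefore one simple eigenvalue near each $\zeta^j$, with a continuous spectral projection $E_j(x,y)$. By (\ref{Period}), $\Psi_{Y,X}$ is similar to $\zeta\Psi_{Y,X}$. So these eigenvalues are $\zeta^j\lambda$, where $\lambda=\lambda(x,y)$ is the one near $1$. If $O$ is small enough, then for some $\varepsilon<1$ and uniformly on $O\times O$,
\begin{equation}\label{Expansion}
\big\|\lambda^{-m}G_m-G_m^\infty\big\|\leq\mathrm{const}\cdot\varepsilon^m,\qquad G^\infty_m=\frac1p\sum_{j=0}^{p-1}\zeta^{jm}\sigma_X^{-1/2}E_j^\sharp\,\sigma_Y^{-1/2}.
\end{equation}

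On the diagonal, $\lambda=1$ and $E_0(B)=\tr(\sigma_XB)I$. Hence the operators $G_m^\infty(x,x)$, $0\leq m<p$, sum to the identity on $M_n$. They are positive, being limits of positive operators. Choose a unitary $U$ with $UX_iU^*=\zeta X_i$. It commutes with $\sigma_X$, since $\sigma_X$ is unique. So the range of $G_m(x,x)$, and with it that of $G_m^\infty(x,x)$, lies in $\{B:UBU^*=\zeta^mB\}$. These $p$ spaces are mutually orthogonal. It follows that the $G_m^\infty(x,x)$ are projections. Put
\[
e_m(x)=\tr G_m^\infty(x,x)=\|G_m^\infty(x,x)\|_2^2 .
\]
This proves (1), and also (2) when $D=0$.

Suppose $D>0$ and $x_0\in\cY_+$. Let $\Lambda(y,x)$ be the eigenvalue of $\Psi_{\gamma(y),\gamma(x)}$ near $1$. It is holomorphic in $x$ and antiholomorphic in $y$, with $\Lambda(x,y)=\overline{\Lambda(y,x)}$ and $\Lambda(x,x)=\rho(\gamma(x))$. Put $u=y-x$. By (\ref{Normalize}) and Taylor's formula,
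\[
\log|\lambda(x,y)|^2=\log\frac{\Lambda(y,x)\Lambda(x,y)}{\Lambda(x,x)\Lambda(y,y)}=-\sum_{j,k}g_{jk}(x)u_j\bar u_k+\mathrm{O}(|u|^3),
\]
where $g_{jk}=\partial_j\bar\partial_k\log(\rho\circ\gamma)$. (Up to sign, this expression is Calabi's diastasis.) After shrinking $O$ we have $|\lambda|^2\leq e^{-c|u|^2}$ for some $c>0$. For $x$ near $x_0$, the part of the integral in (2) outside $O$ is exponentially small. Inside $O$, (\ref{Expansion}) gives
\[
\tr(Q_m(x)Q_m(y))=|\lambda(x,y)|^{2m}\big(\|G_m^\infty(x,y)\|_2^2+\mathrm{O}(\varepsilon^m)\big),
\]
and $\nu$ has density $\pi^{-D}\det(g_{jk})$ with respect to Lebesgue measure. Replace $u$ by $u/\sqrt m$ and apply dominated convergence in each residue class of $m$ modulo $p$. Since
\[
\int_{\C^D}e^{-\sum g_{jk}u_j\bar u_k}\,du=\frac{\pi^D}{\det(g_{jk})},
\]
we obtain the limit in (2), with a bound that is uniform for $x$ near $x_0$. The compactness of the support of $\varphi$ finishes the proof.
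\end{proof}

\begin{theorem}\label{Resolution}
We have $a_N\sim\nu(\cY_0)v_N$. If $\varphi\in C_c(\cY_+)$ is real and $\Pi_m=m^D\int\varphi\,Q_m\,d\nu$, then
\[
\lim_{N\to\infty}\frac1{a_N}\sum_{m\leq N}\|P_m^V-\Pi_m\|_2^2=\int(1-\varphi)^2\,d\mu .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{Overlap},
\[
\tr\Pi_m=m^D\Big(\int\varphi\,e_m\,d\nu+o(1)\Big),\qquad\tr\Pi_m^2=m^D\Big(\int\varphi^2e_m\,d\nu+o(1)\Big).
\]
Also $\sum_{m\leq N}m^De_m\sim v_N$ uniformly, and $P_m^V\Pi_m=\Pi_m$. Expanding the squares gives
\begin{equation}\label{Moment}
0\leq\sum_{m\leq N}\|P_m^V-\Pi_m\|_2^2=a_N-v_N\Big(\int(2\varphi-\varphi^2)\,d\nu+o(1)\Big).
\end{equation}
Letting $\varphi$ increase to $1$ on $\cY_+$, we get $\liminf a_N/v_N\geq\nu(\cY_0)$. Lemma \ref{Volume} supplies the reverse inequality. Now divide (\ref{Moment}) by $a_N$.
\end{proof}

\section{Curvature}

We can now express curvature as an integral over representations. For $V=\C^d$ and commuting $T$, the next theorem is Arveson's asymptotic formula \cite{wA00}.

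\begin{theorem}\label{Main1}
Let $V$ be a matrix variety and let $T$ be any row contraction of finite rank. Then the limit defining $\kappa_V(T)$ exists, and
\[
\kappa_V(T)=\int_{\cY_0}k_T(X_y)\,d\mu(y)=\frac1n\int_{\cY_0}\int_{\mathbb T}\tr\big(I-\theta(tX_y)\theta(tX_y)^*\big)\,dt\,d\mu(y).
\]
\end{theorem}

\begin{proof}
Let $X=X_y$ and $c_m(y)=\tr[K^*(Q_m(y)\otimes I)K]$. In the notation of Proposition \ref{Density},
\[
c_m(y)=\frac1p\sum_{|\alpha|=|\beta|=m}\tr\big((X^\beta)^*\sigma_X^{-1}X^\alpha\big)\tr\big(\Delta(T^\alpha)^*T^\beta\Delta\big)=\frac1p\,b_m(\sigma_X^{-1}).
\]
By part (2) of that proposition, $c_m(y)+\cdots+c_{m+p-1}(y)\to n^2k_T(X_y)$. Moreover $0\leq c_m(y)\leq r\tr Q_m(y)$, which is bounded on compact sets, uniformly in $m$. So, with $\varphi$ and $\Pi_m$ as in Theorem \ref{Resolution},
\[
\lim_{N\to\infty}\frac1{a_N}\sum_{m\leq N}\tr[K^*(\Pi_m\otimes I)K]=\int\varphi(y)\,k_T(X_y)\,d\mu(y).
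\]
The operator $R_N=\sum_{m\leq N}(P_m^V-\Pi_m)$ has rank at most $a_N$, and $K$ is a contraction. Hence $|\tr[K^*(R_N\otimes I)K]|\leq r\,a_N^{1/2}\|R_N\|_2$. By Theorem \ref{Resolution},
\[
\limsup_{N\to\infty}\Big|\frac{\tr[K^*(P^V_{\leq N}\otimes I)K]}{a_N}-\int\varphi(y)k_T(X_y)\,d\mu\Big|\leq r\Big(\int(1-\varphi)^2d\mu\Big)^{1/2}.
\]
Let $\varphi$ increase to $1$ on $\cY_+$. This proves the first equality, and Proposition \ref{Density}(1) gives the second.
\end{proof}

\begin{theorem}\label{Main2}
Let $T$ be a pure row contraction of finite rank that lies on the matrix variety $V\subseteq M_n^d$. Then
\[
\kappa_V(T)=\lim_{N\to\infty}\frac{\tr(I-\Phi^{N+1}(I))}{\dim A_0+\cdots+\dim A_N}=\frac1n\min_{X\in\mathbb D(V)}\dim\Hom(T,X).
\]
In particular, $n\kappa_V(T)$ is an integer. If $A$ is a domain, as it is when $V=M_n^d$, then $\kappa_V(T)$ is an integer.
\end{theorem}

\begin{proof}
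By Theorem \ref{Inner} and parts (1) and (2) of Proposition \ref{Rank}, for $\mu$-almost every $y$,
\[
n\,k_T(X_y)=nr-\ell=\min_{X\in\mathbb D(V)}\dim\Hom(T,X).
\]
Apply Theorem \ref{Main1} and Proposition \ref{Rank}(3).
\end{proof}

We record three consequences. For $V=\C^d$, the first two go back to \cite{GRS} and to Fang \cite{xF06}, and the graded case of the third is Arveson's Gauss--Bonnet--Chern formula \cite{wA00}. Suppose $A$ is a domain, with division ring of fractions $\mathbb F$, and $T$ lies on $V$. The \emph{Euler characteristic} of $T$ is then $\chi(T)=\dim_{\mathbb F}(\mathbb F\otimes_AH_0)$, where $H_0=K^*(\cP\otimes\cD)$. We call $T$ \emph{graded} if there is a continuous unitary representation $U$ of $\mathbb T$ on $H$ with $U_tT_iU_t^*=tT_i$.

\begin{corollary}
Let $T$ and $T'$ be pure row contractions of finite rank that lie on $V$.
\begin{enumerate}
\item If some operator $S$ with dense range satisfies $ST_i=T_i'S$ for all $i$, then $\kappa_V(T')\leq\kappa_V(T)$. So curvature is invariant under quasisimilarity.
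\item If $A$ is a domain and $\mathcal M\neq0$ is a closed subspace of $J^\perp$ that is invariant under the compression of $L$, then $\tr(P_{\mathcal M}P^V_{\leq N})/a_N\to1$.
\item If $A$ is a domain and the polynomials in $\ker K^*$ are dense in it, then $\kappa_V(T)=\chi(T)$. This is so, in particular, when $T$ is graded.
\end{enumerate}
\end{corollary}

\begin{proof}
Composition with $S$ embeds $\Hom(T',X)$ in $\Hom(T,X)$, which gives (1).

For (2), let $T$ be the compression of $L$ to $H=J^\perp\ominus\mathcal M$. It is pure, has rank at most one and lies on $V$, and $\tr(I-\Phi^{N+1}(I))=a_N-\tr(P_{\mathcal M}P^V_{\leq N})$. Take $0\neq f\in\mathcal M$. Since $f\perp J$, there is an $X\in\mathbb D(V)$ with $f(X)\neq0$. As in Proposition \ref{Rank}(1), $\Hom(T,X)$ embeds in $\ker f(X)$. So the integer $\kappa_V(T)$ is less than $1$, and hence is $0$.

For (3), list a spanning set of the polynomials in $\ker K^*$ as the rows of a matrix with $r$ columns. Over $A$ this is a presentation matrix for $H_0$, so its rank over $\mathbb F$ is $r-\chi(T)$. Since $\mathbb F\subseteq M_n(\mathbb K)$, the generic rank of its values on $V$ is $n(r-\chi(T))$. By the density hypothesis, $\Hom(T,X)$ is isomorphic to the kernel of its value at $X$. Theorem \ref{Main2} now gives $\kappa_V(T)=\chi(T)$. If $T$ is graded, then $\ker K^*$ is invariant under the tensor product of the gauge group with $U|_{\cD}$. The spectral subspaces of this group consist of polynomials, so the hypothesis holds.
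\end{proof}

\begin{remark}
Theorem \ref{Main2} attaches integers to an arbitrary pure row contraction $T$ of finite rank, with $d\geq2$. Take $V=M_n^d$ and let $T^{(n)}$ be the compression of $T$ to the coinvariant subspace $(J(T)H)^\perp$, its maximal constrained piece in the sense of \cite{gP06}. It is pure, has finite rank and lies on $V$, and $\Hom(T^{(n)},X)=\Hom(T,X)$ for $X\in V$. Its curvature is therefore an integer $\kappa_n$. Taking direct sums of points shows that $n\kappa_n$ is subadditive in $n$. So $\kappa_n$ converges, and is eventually constant. The limit is an integer valued quasisimilarity invariant of $T$.
\end{remark}

\begin{remark}
The following examples, all with $d=2$, show the role of the hypotheses. In each, $J$ is spanned by words, and $T$ is the compression of $L$ to the closed span of a set of words that is closed under deleting the first letter. So $T$ is pure and of rank one, and $\tr(I-\Phi^{N+1}(I))$ counts the words of length at most $N$ in the set.
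\begin{enumerate}
\item[(i)] Fractions occur when $A$ has zero divisors. Let $V$ be the variety of pairs of nilpotent $2\times2$ matrices, so that $J=(z_1^2,z_2^2)$. The alternating words that do not end in $z_1$ give $\kappa_V(T)=1/2$.
\item[(ii)] A polynomial identity does not suffice without primeness. Let $J$ be spanned by the words that contain $z_2$ at least twice, so that $A$ satisfies $[a,b][c,e]=0$. For $\Lambda\subseteq\mathbb Z_+$, take the words $z_1^i$ and the words $z_1^iz_2z_1^j$ with $j\in\Lambda$. The quotient that defines the curvature is
\[
\frac{2}{N^2}\sum_{j\in\Lambda,\ j<N}(N-j)+o(1).
\]
It can converge to any number in $[0,1]$, and it can fail to converge.
\item[(iii)] Primeness and polynomial growth do not suffice without a polynomial identity. Let $J$ be spanned by the words that do not occur in a Sturmian sequence in which $z_1$ has irrational frequency $\beta$. Then $A$ is prime and $\dim A_m=m+1$, as for two commuting variables. The admissible words of length $m$ correspond to the arcs cut out by $m+1$ consecutive points of an orbit of the rotation through $\beta$. Those that end in $z_1$ fill an arc of length $\beta$. By equidistribution, the admissible words that do not end in $z_2$ give curvature $\beta$.
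\end{enumerate}
We do not know whether Theorem \ref{Main2} has an analogue for all graded domains of polynomial growth.
\end{remark}

\end{document}
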